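# Matroid Cups with Discrepancy 1 + ε in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let x be a point of a matroid polytope. We want an infinite sequence of independent sets in which every element u appears about tx_u times among the first t sets, for every t. No algorithm can guarantee an error bounded by a constant below 1, and the best error known in polynomial time was 33. We give a deterministic polynomial-time algorithm with error less than 1 + ε, for every matroid and every fixed ε > 0. We also show that no constant error is possible for the intersection of two matroids.

## 1. Introduction

Let M be a matroid on an n-element set U, given by an independence oracle. Let x be a rational point of its independence polytope, with encoding length ⟨x⟩. A *schedule* is a sequence I₁, I₂, … of independent sets. Its *discrepancy* is

$$\sup_t\Big\|\sum_{\tau\le t}\mathbf 1_{I_\tau}-tx\Big\|_\infty .$$

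The *matroid cups* problem asks for a schedule of small discrepancy. As in [AMP], an algorithm is *polynomial-time* if its *delay* is polynomial in n and ⟨x⟩. The delay is the time spent before the first output or between two consecutive outputs.

**Previous results.**

- No constant below 1 can be guaranteed, even in rank one: take x = (1/n, …, 1/n).
- Discrepancy below 1 is achievable in polynomial time for rank one (Tijdeman [Ti]) and for uniform matroids (Baruah, Cohen, Plaxton and Varvel [BCPV]).
- Mendoza-Cadena, Merino, Nielsen and Schewior [MMNS] proved that a schedule of discrepancy below 1 exists for every matroid. Their algorithm is polynomial in the common denominator of x, which can be exponential in ⟨x⟩.
- Arndt, Moseley and Pruhs [AMP] gave the first polynomial-time algorithm with constant discrepancy for every matroid. Their bound is 33, and to our knowledge it is the best known.

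We show that polynomial time gets arbitrarily close to the optimal constant.

**Theorem 1.** For every ε ∈ (0, 1/2] there is a deterministic algorithm that, for every M and x, outputs a schedule of discrepancy less than 1 + ε. Its delay is $(n/\varepsilon)^{O(1/\varepsilon^2)}\operatorname{poly}(\langle x\rangle)$.

The theorem does not reach ε = 0. Also, the algorithm stores its plans, so its memory after t outputs can be t times a polynomial. When memory must also be polynomial, a small part of our construction still improves on 33.

**Proposition 2.** Discrepancy at most 4 is achievable with polynomial delay and polynomial memory.

These results do not extend to two matroids, even existentially.

**Theorem 3.** There are bipartite graphs on 2m vertices, with points x in their perfect matching polytopes, for which every sequence of matchings has discrepancy Ω(log m).

**Idea of Theorem 1.** By time t, an algorithm with polynomial delay has had enough time to plan up to time Kt, for a polynomial K. The difficulty is to commit to the first t steps without examining the exponentially long remainder. A plan may stay feasible until Kt only by performing slow exchanges too early, paying for them with still slower exchanges, and failing much later.

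We construct plans in which slow exchanges are performed sparingly (Sections 3–5). We then show that, for these plans, the deficit carried by any violated cut would decay polynomially in time (Section 6). This rules out violated cuts with K = n^{O(1/ε²)}.

The use of a base of weight at least 1/n and its exchange graph comes from [AMP]. The use of matroid-intersection integrality over time comes from [MMNS]. Standard facts about matroids and submodular functions can be found in [S2].

## 2. Paths and cuts

Let r be the rank function. We may assume r(U) > 0. Add r(U) free elements, each of rate 1 − x(U)/r(U), and truncate to the original rank. This puts x in the base polytope 𝒫. Add loops until n ≥ 100/ε. The added elements are omitted from the output.

We use the parameters

$$q=\lceil 40/\varepsilon\rceil\le n,\quad J=\lceil 4/\varepsilon\rceil,\quad \eta=\frac{\varepsilon}{4q},\quad H=n^2,\quad L=n^{2J+9},$$

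$$\theta_0=n^{-6},\quad \theta_1=\frac1{Ln^7},\quad \theta_2=\frac{\theta_1}{n},\quad t_*=\frac{2n^2}{\theta_2},$$

$$m=\lceil(32/\eta)\ln n\rceil,\quad K=2^{m+1}n^{5J}.$$

Both K and t_* are n^{O(1/ε²)}. Write g(A) = r(A) − x(A) ≥ 0 and I(X) = |I ∩ X|. A point p ∈ 𝒫 is *tight* on A if p(A) = r(A).

A *state at time s* is an integer vector z_s with z_s(U) = s·r(U) and

$$\mathrm{lo}_s(u):=\lfloor sx_u-\varepsilon\rfloor\ \le\ z_s(u)\ \le\ \lceil sx_u+\varepsilon\rceil=:\mathrm{hi}_s(u).$$

Its *lag* ℓ_s = sx − z_s satisfies ‖ℓ_s‖_∞ < 1 + ε. A *path* on [t, T] is a sequence of states z_t, …, z_T in which each difference z_τ − z_{τ−1} is the indicator vector of a base I_τ. We call this transition *step τ*. Paths starting at time 0 have z₀ = 0.

A *cut* on [t, T] is a sequence of sets A_{t+1}, …, A_T ⊆ U. An element u *flips at time τ* if it lies in exactly one of A_τ and A_{τ+1}. A flip has a cost and, relative to a path, a slack:

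| flip | cost | slack |
|---|---|---|
| u ∈ A_τ ∖ A_{τ+1} | τx_u − lo_τ(u) | z_τ(u) − lo_τ(u) |
| u ∈ A_{τ+1} ∖ A_τ | hi_τ(u) − τx_u | hi_τ(u) − z_τ(u) |

Every flip costs at least ε, and its slack is a nonnegative integer. The *cost of the cut* is Σ_τ g(A_τ) plus the costs of its flips.

For a path and any sets X_τ, telescoping gives

$$\ell_s(X_{s+1})-\ell_{s'}(X_{s'+1})=\sum_{\tau=s+1}^{s'}(I_\tau-x)(X_\tau)+\sum_{\text{flips at times in }(s,s']}(\text{cost}-\text{slack}).\tag{1}$$

In particular, every path and every cut on [t, T] satisfy

$$\ell_t(A_{t+1})-\ell_T(A_T)\le \text{cost}.\tag{2}$$

**Lemma 4.** Let z_t and z_T be states. Suppose every cut on [t, T] satisfies ℓ_t(A_{t+1}) − ℓ_T(A_T) < cost + 1. Then some path joins z_t to z_T. Given any path on [t, T], we can find such a path in time (T − t)·poly(n, ⟨x⟩, log T).

*Proof.* This is the standard augmenting-path argument for submodular flows [Fr]. Take the states and bases of the given path, and replace its end states by z_t and z_T. Give node (u, τ) the *imbalance* $z_{\tau-1}(u)+\mathbf 1_{I_\tau}(u)-z_\tau(u)$. The imbalances sum to zero, and their absolute values sum to at most 4n.

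Form a digraph on U × {t+1, …, T} with the following arcs:

- (u, τ) → (u, τ+1) if z_τ(u) < hi_τ(u);
- (u, τ+1) → (u, τ) if z_τ(u) > lo_τ(u);
- (u, τ) → (v, τ) if u ∈ I_τ, v ∉ I_τ and I_τ − u + v is a base.

Augment along a shortest directed path from a positive node to a negative node. Since the path has no shortcuts, each I_τ remains a base. At most 2n augmentations are needed, and each is one breadth-first search.

Suppose the process gets stuck. Let A_τ be the set of u for which (u, τ) is unreachable from the positive nodes. Then I_τ(A_τ) = r(A_τ), every flip has slack zero, and the unreachable nodes have total imbalance at most −1. Telescoping as in (1) gives ℓ_t(A_{t+1}) − ℓ_T(A_T) ≥ cost + 1, a contradiction. ∎

We also use the following form of the theorem of [MMNS].

**Fact 5.** Every integer vector w ∈ k𝒫 is a sum of k bases whose j-th partial sum is within 1 of jw/k in every coordinate, for all j. The bases can be found in time poly(n, k).

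## 3. Decomposing the rates

Write x, in polynomial time, as a convex combination of at most n bases. Let B be one of weight at least 1/n. The *exchange digraph* D has an arc f = (a, b) whenever a ∉ B, b ∈ B and B − b + a is a base. Put χ_f = e_a − e_b.

Every base differs from B by a matching in D. Hence

$$x=\mathbf 1_B+\sum_f\varphi_f\chi_f\qquad\text{for some }\varphi\ge0.$$

By cancelling cycles, we make the support of φ a forest.

An arc (a, b) *enters* A if b ∈ A and a ∉ A. Call A *closed* if no arc of D leaves it, or equivalently if r(A) = |A ∩ B|. For every nonnegative representation x = 1_B + Σψ_fχ_f,

$$g(A)=\sum_{f\text{ enters }A}\psi_f\ \text{ if $A$ is closed},\qquad g(A)\ge 1/n\ \text{ otherwise}.\tag{3}$$

The second statement holds because B has weight at least 1/n.

For X ⊆ S ⊆ U, let r_S(X) = r(X ∪ (B∖S)) − |B∖S|. If A is closed, then r_S(A ∩ S) = |A ∩ S ∩ B|.

Let ∅ = P₀ ⊂ … ⊂ P_k = U be a chain of closed sets, with differences S_j = P_j ∖ P_{j−1}. The set B ∩ P_{j−1} spans P_{j−1}, and B∖P_j is independent in M/P_j. So r_{S_j}(X) = r(P_{j−1} ∪ X) − r(P_{j−1}). Consequently, for every A ⊆ U, every X ⊆ S_j and every p ∈ 𝒫 tight on the chain,

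$$\sum_j r_{S_j}(A\cap S_j)\le r(A),\qquad p(X)\le r_{S_j}(X),\qquad p(S_j)=|B\cap S_j|.\tag{4}$$

For i = 0, 1, let D_i be D together with the reverse of every arc with φ_f ≥ θ_i. Let 𝓛_i be the family of sets that no arc of D_i leaves. By (3), g(A) ≤ nθ_i for A ∈ 𝓛_i, and g(A) ≥ θ_i for A ∉ 𝓛_i.

The strong components of D₀ are called *atoms*, and those of D₁ are called *clusters*. They are the differences of the maximal chains in 𝓛₀ and 𝓛₁, respectively. We have 𝓛₁ ⊆ 𝓛₀, and every cluster is a union of atoms. An arc from an atom α to another atom β is *direct* if no path of D₀ from α to β visits a third atom.

Given a representation ψ, a *link* is an arc of positive weight between two different clusters. The *cluster graph* is the undirected multigraph of clusters and links. A link is *weak* if ψ_f < θ₂.

**Lemma 6.** In polynomial time we can find ψ ≥ 0 with x = 1_B + Σψ_fχ_f such that:

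1. the links form a forest on U, and so do the other arcs of positive weight;
2. every link is direct;
3. every weak link is a bridge of the cluster graph.

*Proof.* Start with ψ = φ. The digraphs D_i stay fixed. Sending flow along a reversed arc means decreasing the weight of the original arc.

Remove the weight of every arc (a, b) that joins two different atoms and has φ_f < θ₁. Send that weight instead along a simple a–b path of D₀ that visits as many atoms as possible. On such a path, all arcs between atoms are direct. Arcs with φ_f ≥ θ₀ lose at most nθ₁ in total. So (2) now holds, and every arc with φ_f ≥ θ₁ still has weight at least θ₁. Next cancel cycles on U consisting of links, leaving fewer than n links.

Suppose a weak link lies on a cycle of the cluster graph. Orient the cycle against that link, and complete it by simple paths of D₁ inside the clusters. Push flow until a link vanishes. Each push is smaller than θ₂, and there are fewer than n pushes. Since nθ₂ = θ₁, all weights stay nonnegative. This gives (3).

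Finally, cancel cycles of arcs inside clusters. ∎

Fix this ψ. An arc (a, b) between different strong components of D_i enters a member of 𝓛_i, namely the set reachable from b. So its weight is at most nθ_i. Therefore

$$\sum_{\text{links}}\psi_f\le n^2\theta_1,\qquad \sum_{\text{arcs between atoms}}\psi_f\le 2n^2\theta_0.\tag{5}$$

Define x⁰ and x¹ by keeping, in 1_B + Σψ_fχ_f, only the arcs inside atoms and only the arcs inside clusters, respectively. By (3) and (5), xⁱ lies in 𝒫 and is tight on 𝓛_i.

For a cluster C, the function g_C(X) = r_C(X) − x¹(X) on subsets of C is thus nonnegative and submodular. Moreover,

$$g_C(X)\ge\theta_0/2\quad\text{if $X$ is not a union of atoms}.\tag{6}$$

Indeed, let P precede P ∪ C in a maximal chain of 𝓛₁. Then P ∪ X ∉ 𝓛₀, so g_C(X) = (r − x¹)(P ∪ X) ≥ θ₀ − n²θ₁.

**The face of a link.** Let f be a link from atom α to atom β. Since f is direct, some maximal chain of 𝓛₀ contains consecutive sets P, P ∪ β and P ∪ β ∪ α. For P, take the set reachable from α in D₀, with α and β removed. The only member of the chain that f enters is P ∪ β.

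Let 𝒫_f be the face of 𝒫 that is tight on all the other members. For p ∈ 𝒫_f put

$$\nu(p)=|B\cap\beta|-p(\beta)=p(\alpha)-|B\cap\alpha|=(r-p)(P\cup\beta)\ge0 .$$

By (4), p(ω) = |B ∩ ω| for every other atom ω. Also by (4),

$$p(X)\le\begin{cases}r_\omega(X)&\text{if $X$ lies in an atom }\omega\ne\alpha,\\ r_{\alpha\cup\beta}(X)&\text{if }X\subseteq\alpha\cup\beta,\\ r_\alpha(X)+\nu(p)&\text{if }X\subseteq\alpha.\end{cases}\tag{7}$$

The third bound is the second applied to X ∪ β. If ν(p) = 0, then p is tight on all of 𝓛₀.

## 4. A fractional schedule that uses links sparingly

Divide the arcs of positive weight into four classes:

1. arcs inside atoms;
2. other arcs inside clusters;
3. links that are not weak;
4. weak links.

Each class is a forest. Call one end of each arc its *owner* and the other its *child*, so that each element is the child of at most one arc per class. For weak links we make a specific choice. Root each component of the cluster graph, and let the owner be the end on the root's side of the bridge.

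Consider the arcs of one class owned by one element, and let Ψ be their total weight. We distribute *seats* among them by the quota method of Balinski and Young [BY]. Suppose arc f has c_f of the first j − 1 seats. It is *eligible* for seat j if c_f < jψ_f/Ψ. The seat goes to an eligible arc minimizing (c_f + 1)/ψ_f. Their theorem says that after j seats, every count is the floor or the ceiling of jψ_f/Ψ.

Let k_f(s) be the count after ⌊qsΨ⌋ seats. Then

$$qs\psi_f-2\le k_f(s)\le\lceil qs\psi_f\rceil.\tag{8}$$

**Lemma 7.** Let 0 < ξ ≤ 1/(2q). Among the arcs of one class with one owner, let E be the set of those with sψ_f ≤ ξ. Then

$$\sum_{f\in E}k_f(s)\le qs\sum_{f\in E}\psi_f.$$

Consequently, k_f(s) ≥ 1 implies sψ_f ≥ n⁻².

*Proof.* If E has received no seat, the inequality is trivial. Otherwise let j ≤ qsΨ be the last seat given to E, and let f* receive it. Then 1/ψ_{f*} ≥ 2qs.

Suppose f ∉ E was eligible for this seat. If c_f = 0, then (c_f + 1)/ψ_f < 1/ψ_{f*}. If c_f ≥ 1, then (c_f + 1)/ψ_f ≤ 2c_f/ψ_f < 2qs. In both cases f would have beaten f*. Hence every f ∉ E had at least jψ_f/Ψ seats, and E has at most jΣ_{f∈E}ψ_f/Ψ.

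The consequence is trivial if sψ_f > 1/(2q). Otherwise take ξ = sψ_f, which gives 1 ≤ qnξ. ∎

**Lemma 8.** There are points p₁, p₂, … ∈ 𝒫 with coordinates in (1/q)ℤ and with the following properties. The first T of them can be computed in time T·poly(n, ⟨x⟩, log T).

1. The sums y_s = p₁ + … + p_s satisfy ‖y_s − sx‖_∞ < ε.
2. Each step τ is either *ordinary*, with p_τ tight on 𝓛₁, or an *f-step* for some link f, with p_τ ∈ 𝒫_f and ν(p_τ) = 1/q. Steps of the second kind are called *special*.
3. Special steps are at least 3LH apart, and there are at most k_f(s) f-steps up to time s.

*Proof.* Divide time into blocks j = 1, 2, … of H steps, and number the links 1, 2, …. Seats are *executed* as follows.

- In every block j, each arc f of class 1 brings its executed count up to k_f(jH).
- In every odd block j, each arc f of class 2 brings it up to k_f((j−1)H).
- In every block j ≡ 4Li (mod 4Ln), the i-th link f brings it up to k_f((j−1)H).

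By (5), an owner issues at most one seat of class 2 in 2H steps. It issues at most one seat of each link class in 4LnH steps. So at the end of a block, at most one seat per owner and class is still unexecuted. Each block executes at most one link seat, and such a block executes no seat of class 2.

Suppose a block executes d_f seats of each arc f. Put w = qH·1_B + Σd_fχ_f. The sum of these vectors over the first j blocks is within 20 of qjHx in each coordinate. Indeed, in each of the four classes, the arcs an element owns contribute error at most 2 in total. The arc of which it is the child contributes at most 3, by (8).

Thus ‖w − qHx‖_∞ ≤ 40. If A is not closed, (3) gives w(A) ≤ qH(r(A) − 1/n) + 40n ≤ qH·r(A). If A is closed, then w(A) = qH·r(A) − Σ_{f enters A} d_f. Hence w ∈ qH𝒫.

Decompose w into qH bases by Fact 5, and average them in consecutive groups of q. These averages are the points p_τ of the block. The error is at most 21/q < ε.

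If the block executes no link seat, all its bases are tight on 𝓛₁. If it executes a seat of the link f, all its bases lie in 𝒫_f and their ν-values sum to 1. Then exactly one step is an f-step and the others are ordinary. Property (3) follows from the execution rule. ∎

## 5. Rounding without bursts

An arbitrary rounding could turn ν(p_τ) = 1/q into a large integer. The next lemma prevents this. It protects each constraint until it can no longer be violated, as in Beck–Fiala rounding [BF]. The running-time argument is Schrijver's [S1].

**Lemma 9.** Fix T, and declare any G of the special steps up to T to be *guarded*. In time (G + 1)T·poly(n, ⟨x⟩, log T) we can find a path on [0, T] such that each I_τ lies in the minimal face of 𝒫 containing p_τ, and ν(I_τ) ≤ 1 at every guarded step.

*Proof.* We modify the variables p_τ(u) and y_τ(u), keeping them in (1/q)ℤ and keeping y_τ = y_{τ−1} + p_τ.

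The *components* of p_τ are the classes of elements that no tight set separates. The minimal face containing p_τ is a product over these components, and each component has an integer sum. Moving 1/q between two elements of one component stays in this face, because every set separating them has slack at least 1/q.

Build a flow network with a node for each pair (u, τ), a node for each component of each p_τ, and a sink.

- The variable p_τ(u) is an arc from the component of u to (u, τ).
- The variable y_τ(u) is an arc from (u, τ) to (u, τ+1), or to the sink if τ = T.

Keep only the arcs with nonintegral values, and view them as undirected edges. Every node has integer net outflow, so no node has degree one. We may push 1/q around any simple cycle, in either direction. Tight sets stay tight, and each variable stays between the floor and the ceiling of its initial value. When no edges remain, we have a path, by Lemma 8(1).

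It remains to choose the cycles. Consider a guarded step with atoms α and β and with ν(p_τ) = 1/q. Some component meets both α and β, since ν is not an integer. Only one does, since otherwise we could decrease ν by 1/q twice and make it negative.

If this *mixed* component has only one element in α, or only one in β, then ν varies by at most 1 on the current face. Every base of that face then has ν ≤ 1, and we declare the step *safe* for good. We also declare it safe if ν becomes 0. We maintain ν = 1/q at all guarded steps that are not yet safe.

Grow a simple walk in the graph. On entering the mixed component of an unsafe guarded step, leave through another element of the same atom. When the walk first revisits a node, it closes a simple cycle. Pushing along this cycle can change ν at an unsafe guarded step only through the revisited node.

- If it does, push in the direction that makes ν = 0. This happens at most G times.
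- Otherwise, push in the direction that maximizes Φ = Σ(value − ⌊initial value⌋)², summed over all variables. On a cycle of k edges, this increases Φ by at least k/q².

After a push, recompute the components on the cycle by submodular minimization. Continue from the part of the walk before the cycle, or start a new walk if that part is empty. Since 0 ≤ Φ ≤ 2nT, the total length of all cycles is O((G + 1)q²nT). This gives the running time. ∎

For an integer t ≥ t_*, the *plan for t* is the path on [0, Kt] given by Lemma 9 when we guard all f-steps with ψ_f ≤ n²/t. By (8), G ≤ n(qKn² + 1). So for fixed ε, the plan is computed in time t·poly(n, ⟨x⟩, log t).

## 6. The main lemma

**Lemma 10.** Let t ≥ t_*, and let ℓ_t be the lag at time t of the plan for t. Every cut on [t, Kt] satisfies ℓ_t(A_{t+1}) ≤ cost + 1/2.

Unlike (2), this inequality has no term for the lag at the far end. That is what allows us to commit to the state at time t.

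Throughout this section, fix the plan and suppose that some cut violates the lemma. Its cost is then less than 2n. Call step τ *closed* if A_τ is closed. By (3), fewer than 2n² steps are not closed.

Write ν_τ = ν(I_τ) at special steps. Let N_f(s) be the sum of ν_τ over the f-steps up to time s. For every cluster C,

$$\ell_s(C)=\sum_{\text{links }f}\big(s\psi_f-N_f(s)\big)\chi_f(C).\tag{9}$$

### 6.1 Calm times and pieces

A time s ∈ [t, Kt) is *calm* if g(A_{s+1}) ≤ n²/t and no special step lies within distance L of s. The first condition fails at most 2t/n times in total, and special steps are 3LH apart. Hence at least half of the times in any interval [s, 2s) ⊆ [t, Kt) are calm.

At a calm time we have g(A_{s+1}) < θ₂, so A_{s+1} ∈ 𝓛₁. The links entering A_{s+1} are called *active at s*. They have ψ_f ≤ n²/t. So they are weak and their steps are guarded, which gives N_f(s) ≤ k_f(s). By (9),

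$$\ell_s(A_{s+1})=\sum_{f\text{ active at }s}\big(N_f(s)-s\psi_f\big).\tag{10}$$

Say that A *agrees at u* if u lies in both A and B, or in neither. An arc enters A exactly when A agrees at both of its ends. A closed set agrees at one or both ends of every arc.

A weak link f with owner u is *released at time s* if both of the following hold.

- **(R1)** A_τ agrees at u for every closed step τ > s.
- **(R2)** For every f-step τ ∈ (s, Kt], the elements of u's cluster flip fewer than J times in total at times in [τ − L, τ + L).

A released link stays released. The *pieces at time s* are the components of the cluster graph after the released links are deleted. We also view a piece as a subset of U.

An unreleased link *belongs* to the piece containing its ends. A released link belongs to the piece containing its child. Weak links are bridges pointing away from the roots, so at most one released link belongs to each piece. As time advances, the clusters and links of a piece are partitioned among later pieces.

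### 6.2 Dividing the cost among pieces

For a subset X of a cluster C, put

$$R_\tau(X)=\begin{cases}r_C(X)&\text{if $\tau$ is ordinary},\\ \sum_{\text{atoms }\omega\subseteq C}r_\omega(X\cap\omega)&\text{if $\tau$ is special}.\end{cases}$$

At an f-step with atoms α and β, put

$$\rho_\tau=r_{\alpha\cup\beta}\big(A_\tau\cap(\alpha\cup\beta)\big)-r_\alpha(A_\tau\cap\alpha)-r_\beta(A_\tau\cap\beta)\ \ge0 .$$

This is zero if the step is closed. We make the following nonnegative *charges*.

- A cluster C is charged $\max\{0,(R_\tau-x^1)(A_\tau\cap C)\}$ at step τ. It is also charged the cost of each flip of one of its elements.
- A link f is charged ψ_f at step τ if f enters A_τ or the step is not closed. At an f-step it is also charged ρ_τ.

At a closed step, the step charges add up to g(A_τ), by (3). At any other step they add up to at most g(A_τ) + 5n²θ₀, by (4) and (5). At a special step, this uses R_τ ≥ x⁰ and Σ_C R_τ(A_τ ∩ C) + ρ_τ ≤ r(A_τ). The total overcharge is at most 10n⁴θ₀ < 1/2.

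For a piece Q, with its clusters and links, and a calm time s, define:

- W_Q(s), the total charge to these clusters and links at steps and times after s;
- V_Q(s) = Σ(N_f(s) − sψ_f), over the links of Q active at s;
- μ_Q(s) = Σ sψ_f, over the same links.

We think of V_Q as the deficit of the piece, and of W_Q as the remaining cost available to cover it.

**Claim A.** If s < s′ are calm and Q is a piece at time s, then

$$V_Q(s)-W_Q(s)\le V_Q(s')-W_Q(s').$$

*Proof.* In this proof, "released" means released at time s. Suppose f is released and its owner lies in B. Set κ_f = 1 if the owner is in Q, and κ_f = −1 if the child is in Q. In all other cases set κ_f = 0. Put

$$\hat\chi_f(A)=\chi_f(A\cap Q)+\kappa_f .$$

At a closed step τ > s, (R1) shows that $\hat\chi_f(A_\tau)$ equals χ_f(A_τ) if f belongs to Q, and equals 0 otherwise. At any step, $-\hat\chi_f(A_\tau)$ is at most 1 if f belongs to Q, and at most 0 otherwise. By (9),

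$$V_Q(s)=\ell_s(A_{s+1}\cap Q)+\sum_f\kappa_f\big(s\psi_f-N_f(s)\big),$$

and likewise at s′.

Define the *slack of cluster C at step τ* to be the integer (R_τ − I_τ)(A_τ ∩ C). Let S be the sum of all step slacks and flip slacks of the clusters of Q over (s, s′]. Put Δ_f = N_f(s′) − N_f(s). Applying (1) to the sets A_τ ∩ Q gives

$$V_Q(s)-V_Q(s')=\sum_{\tau=s+1}^{s'}\Big[\sum_{C\subseteq Q}(R_\tau-x^1)(A_\tau\cap C)-\sum_{\text{links }f}\psi_f\hat\chi_f(A_\tau)\Big]+(\text{flip costs in }Q)-S+\sum_f\kappa_f\Delta_f .$$

The bracketed terms and the flip costs are covered by the charges to Q other than the ρ_τ. So it suffices to prove

$$S+\sum\rho_\tau\ \ge\ \sum_f\kappa_f\Delta_f,\tag{11}$$

where the first sum runs over the special steps in (s, s′] of links belonging to Q.

Flip slacks are nonnegative. So are slacks at ordinary steps, by (4). At an f-step τ, the slack of a cluster is a sum over its atoms. By (7), every atom other than α contributes at least 0, and α contributes at least −ν_τ. Also, α and β together contribute at least −ρ_τ. There are four cases.

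- If neither end of f is in Q, the contribution is nonnegative and κ_f = 0.
- If both ends are in Q, then ρ_τ covers any loss and κ_f = 0.
- If only the child is in Q, the contribution is at least κ_fν_τ. Indeed, κ_f = −1 exactly when the child lies in α.
- If only the owner u is in Q, then f is released. Let C be the cluster of u. We will find an interval around τ, inside [τ − L, τ + L], on which the step and flip slacks of C total at least κ_fν_τ.

The intervals in the last case are pairwise disjoint and contain no other special step. They lie between s and s′, because those times are calm. So finding them proves (11).

Write X_σ = A_σ ∩ C. By (R2), X_σ takes at most J values for σ ∈ [τ − L, τ + L]. Let γ_i = n^{−7−2i}. For some i ∈ {0, …, J}, none of the corresponding values g_C(X_σ) lies in (γ_{i+1}, γ_i].

Fewer than 2n/γ_i ≤ L steps have g(A_σ) > γ_i. So there are steps σ⁻ < τ < σ⁺, each within 2n/γ_i of τ, with g(A_{σ±}) ≤ γ_i. These steps are closed. By (3), g_C(X_{σ±}) ≤ γ_i, and hence g_C(X_{σ±}) ≤ γ_{i+1}. By (6), both sets X_{σ±} are unions of atoms. By (R1), both agree at u.

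Define new sets X′_σ for σ⁻ ≤ σ ≤ σ⁺ as follows.

- If u ∉ B, let Z = X_{σ⁻} ∪ X_{σ⁺} and X′_σ = X_σ ∩ Z. Then X′_τ avoids α.
- If u ∈ B, let Z = X_{σ⁻} ∩ X_{σ⁺} and X′_σ = X_σ ∪ Z. Then X′_τ contains β, and it avoids α because α lies outside C.

Consider the total slack over the steps σ⁻, …, σ⁺ and the flips between them. For X′ it is at least 0 in the first case. In the second case it is at least ν_τ, the contribution of β. In both cases it is at least κ_fν_τ.

We now compare X with X′. They coincide at σ⁻ and σ⁺, and every flip of X′ is a flip of X. By (1),

$$\operatorname{slack}(X')-\operatorname{slack}(X)\le\sum_{\sigma^-<\sigma<\sigma^+}\big[(R_\sigma-x)(X'_\sigma)-(R_\sigma-x)(X_\sigma)\big].$$

Since g_C is nonnegative and submodular,

$$g_C(X'_\sigma)\le g_C(X_\sigma)+g_C(Z)\le g_C(X_\sigma)+2\gamma_{i+1}.$$

This handles the ordinary steps. At step τ, the function R_τ − x⁰ is a sum of nonnegative terms, one per atom, and a term vanishes when its atom is empty or full. So (R_τ − x⁰)(X′_τ) ≤ (R_τ − x⁰)(X_τ). Using (5) to pass from x¹ and x⁰ to x, we get

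$$\operatorname{slack}(X')-\operatorname{slack}(X)\le\frac{4n}{\gamma_i}\cdot2\gamma_{i+1}+2Ln^2\theta_1+2n^2\theta_0<1 .$$

Both slacks are integers. Hence slack(X) ≥ slack(X′) ≥ κ_fν_τ. ∎

### 6.3 Bounding the deficit

**Claim B.** If Q is a piece at a calm time s, then

$$V_Q(s)\le1+\frac2\eta\,\mu_Q(s)+\frac12W_Q(s).$$

*Proof.* Let F be the number of flips in Q after time s, so that εF ≤ W_Q(s). We have V_Q(s) ≤ Σk_f(s), summed over the active links of Q.

By (8), the links with sψ_f > η contribute at most (q + 1/η)μ_Q(s). Call a link *young* if sψ_f ≤ η. A young link has k_f(s) ≤ 1. The young active links with k_f(s) = 1 fall into three groups.

*Released links.* There is at most one.

*Links violating (R2).* Each has a special step τ > s + L with at least J flips in Q at times in [τ − L, τ + L). These windows are disjoint, so there are at most F/J such links.

*Links violating (R1).* Let u own such a link. Then A_{s+1} agrees at u, but some later closed set A_τ does not. So no weak link owned by u is released, and all of them lie in Q together with their children.

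Since A_τ is closed, it agrees at each of these children. If a weak link owned by u is not active, then A_{s+1} does not agree at its child. That child therefore flips after time s.

Apply Lemma 7 with ξ = η to the weak links owned by u, and sum over all such u. The active links contribute at most qμ_Q(s) to the right-hand side. Each inactive young link contributes at most qη and has its own flipping child. So this group has at most qμ_Q(s) + qηF members.

Altogether,

$$V_Q(s)\le1+(2q+1/\eta)\mu_Q(s)+(q\eta+1/J)F.$$

The claim follows from 2q ≤ 1/η and qη + 1/J ≤ ε/2. ∎

### 6.4 Proof of Lemma 10

Let s₀ be the first calm time. By (1) and the assumed violation, ℓ_{s₀}(A_{s₀+1}) exceeds the cost of the cut on [s₀, Kt] by more than 1/2. By (10) and the bound on the overcharge, some piece Q at time s₀ has V_Q(s₀) > W_Q(s₀).

By Claim A, this inequality persists to the next calm time. Both sides are additive when a piece splits, so it holds there for one of the new pieces. We thus obtain nested pieces Q(s), one for each calm time s. Writing V(s), W(s) and μ(s) for their values, we have

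$$V(s)>W(s)\ge0\quad\text{at every calm time},\qquad W(s_0)\le3n.$$

**Lower bound: W(s) ≥ 4 for every calm s < 2^{m+1}t.** For each i = 0, …, J − 1, choose a calm time s′ ∈ [n^{5i}s, 2n^{5i}s). Since V(s′) > 0, some active link f of Q(s′) has k_f(s′) ≥ 1. Lemma 7 gives s′ψ_f ≥ n⁻².

Suppose no element of Q(s′) flips at a time in (s′, n⁴s′). Then f enters A_τ at every closed step τ ∈ (s′, n⁴s′]. If the owner of f lies outside Q(s′), this uses (R1). By (3), every step in this range then costs at least ψ_f, whether it is closed or not. The total is at least (n⁴ − 1)/n² > 2n, which is impossible.

So Q(s) has a flip in each of J disjoint intervals, all of which end before Kt. Hence W(s) ≥ εJ ≥ 4.

**Decay.** For the same calm times s, combine Claim B with V(s) > W(s) ≥ 4. This gives μ(s) ≥ ηW(s)/8. The active links of Q(s) are charged μ(s)/s at step s + 1. So the next calm time s′ satisfies

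$$W(s')\le\Big(1-\frac{\eta}{8s}\Big)W(s).$$

The sum of 1/s over the calm times in any interval [2^j t, 2^{j+1}t) with j < m is at least 1/4. At the first calm time s ≥ 2^m t, we therefore have W(s) ≤ 3n·e^{−mη/32} ≤ 3. This time is less than 2^{m+1}t, which contradicts the lower bound. ∎

## 7. Proof of Theorem 1

**Lemma 11.** Let t ≥ t_* and T ≥ 8nKt. Let z_t be the state at time t of the plan for t. Let z′_T be either the last state of any path on [0, T], or the vector Tx if that is integral. Then some path joins z_t to z′_T.

*Proof.* Take any cut on [t, T]. Let c(s) be the cost of its restriction to [s, T], with c(T) = 0. Write ℓ′ for the lags of z′, and put h(s) = −ℓ′_T(A_T) − c(s). We show that h(Kt) ≤ 1/4. This is immediate if z′_T = Tx.

Otherwise each z′_s is a sum of s bases, and (2) gives

$$h(s)\le-\ell'_s(A_{s+1})\le s\,g(A_{s+1}).$$

It follows that h(s+1) ≥ h(s) + g(A_{s+1}) ≥ (1 + 1/s)h(s). So h(s)/s is nondecreasing, and h(Kt) ≤ 2n·Kt/T ≤ 1/4.

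Now add Lemma 10 for the restriction of the cut to [t, Kt]. This gives ℓ_t(A_{t+1}) − ℓ′_T(A_T) ≤ cost + 3/4, and Lemma 4 applies. ∎

**The algorithm.** Let t_i = (8nK)^i t_* for i ≥ 0. The schedule is a concatenation of segments.

- Segment 0 consists of the first t₀ steps of the plan for t₀.
- Segment i + 1 joins the time-t_i state of the plan for t_i to the time-t_{i+1} state of the plan for t_{i+1}.

Segment i + 1 exists by Lemma 11. Lemma 4 finds it, starting from the plan for t_{i+1}.

To make the schedule periodic, let d be the least common denominator of x. At the first index with t_{i+1} ≥ d, replace t_{i+1} by a multiple T of d in [t_{i+1}, 2t_{i+1}], and use Tx as the target state. From then on, repeat the first T steps forever. The lag is zero at time T, so the discrepancy of the infinite schedule is less than 1 + ε.

**The delay.** We have T ≤ 16nK·max(d, t_*), so all numbers and memory addresses have polynomial length. Segment 0 is computed in time n^{O(1/ε²)}·poly(⟨x⟩).

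Computing segment i + 1, including the plan for t_{i+1}, takes time t_i·n^{O(1/ε²)}·poly(⟨x⟩). We spread this work evenly over the outputs of segment i, of which there are at least t_i/2. Allowing for the elements added in Section 2, this gives the stated delay. ∎

## 8. Proofs of Proposition 2 and Theorem 3

*Proof of Proposition 2.* Use the forest φ of Section 3 as a single class. Root it, and let each element own the arcs to its children. Run the quota method with weights φ, with q = 1, and with blocks of length H = 6n². Each block executes all seats issued by its end.

At the end of each block, the error in each coordinate is at most 3. The owned arcs contribute at most 1, and the parent arc contributes at most 2. So each block vector is within 6 of Hx in each coordinate. As in Lemma 8, it lies in H𝒫. Fact 5 schedules it with additional error at most 1.

Only the seat counts and the current block are stored. The error is zero at any block end s for which sφ is integral. Restarting there keeps all counters of polynomial length. ∎

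*Proof of Theorem 3.* Take a path a₀ b₁ a₁ … b_{m−1} a_{m−1}, and add a vertex adjacent to every a_i. This bipartite graph has exactly m perfect matchings P₀, …, P_{m−1}, where P_i matches the added vertex to a_i. The edge b_j a_j lies in P_i exactly when i < j. Let x be the average of the P_i, so this edge has rate j/m.

Consider a sequence of matchings with finite discrepancy δ. The total number of edges used by time t is within a constant of tm. So only finitely many of the matchings are not perfect. Take m consecutive perfect ones, $P_{i_1},\dots,P_{i_m}$.

For all k ≤ m and all j, the edge b_j a_j shows that #{h ≤ k : i_h < j} is within 2δ of kj/m. Hence, for all k ≤ m and all ξ ∈ [0, 1],

$$\big|\#\{h\le k: i_h/m<\xi\}-k\xi\big|\le2\delta+1.$$

Schmidt's theorem [Sc] says that for any sequence of m points in [0, 1), this quantity is at least c·log m for some k ≤ m and some ξ. Here c > 0 is an absolute constant. Therefore δ = Ω(log m). ∎

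## References

- [AMP] S. Arndt, B. Moseley, K. Pruhs. An efficient algorithm for matroid cups. arXiv:2611.26602, 2026.
- [BCPV] S. Baruah, N. Cohen, C. G. Plaxton, D. Varvel. Proportionate progress: a notion of fairness in resource allocation. *Algorithmica* 15, 1996.
- [BF] J. Beck, T. Fiala. "Integer-making" theorems. *Discrete Applied Mathematics* 3, 1981.
- [BY] M. L. Balinski, H. P. Young. The quota method of apportionment. *American Mathematical Monthly* 82, 1975.
- [Fr] A. Frank. Finding feasible vectors of Edmonds–Giles polyhedra. *Journal of Combinatorial Theory, Series B* 36, 1984.
- [MMNS] M. Mendoza-Cadena, A. Merino, M. A. Nielsen, K. Schewior. Combinatorial perpetual scheduling: existence and computation of low-height schedules. arXiv:2602.11826, 2026.
- [Sc] W. M. Schmidt. Irregularities of distribution, VII. *Acta Arithmetica* 21, 1972.
- [S1] A. Schrijver. Bipartite edge coloring in O(Δm) time. *SIAM Journal on Computing* 28, 1998.
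- [S2] A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
- [Ti] R. Tijdeman. The chairman assignment problem. *Discrete Mathematics* 32, 1980.
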